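\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\JJ}{\mathcal J}
\newcommand{\VV}{\mathcal V}
\newcommand{\nn}{\mathbf n}
\newcommand{\real}{\mathrm{re}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Existence of linear generalised complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

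\begin{abstract}
Heuer and Jotz Lean identified the linear generalised complex structures on a
vector bundle $E\to M$ with the quasi-real complex Lie algebroid structures on
$TM\oplus E^*$. This paper removes the quasi-reality condition and then studies
when such structures exist. If $\rk E\geq\max(\dim M,3)$, every complex
structure in the fibres of $TM\oplus E^*$ is homotopic to the side of a linear
generalised complex structure, and the homotopy can be taken relative to a
closed set near which a standard structure is given. The base may be closed.
For this relative statement the bound on the rank is optimal in every
dimension $\geq 3$. The main step shows that every complex vector bundle of
rank $\dim M$ is the logarithmic tangent bundle of a normal crossing divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

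This paper asks which vector bundles carry a linear generalised complex
structure. Generalised complex manifolds are due to Hitchin \cite{Hitchin} and
Gualtieri \cite{Gualtieri}. The linear structures on the total space of a
vector bundle $E\to M$ were studied by Heuer and Jotz Lean \cite{HJ}. The two
classical families are holomorphic vector bundles, for which $M$ must be
complex, and linear symplectic forms, for which $E$ must be $T^*M$. Cavalcanti
and Gualtieri \cite{CG} found further examples by modifying $T^*M$ along a
submanifold of codimension two.

The total space of $E$ must of course be almost complex. If $\rk E>0$, it then
has a symplectic form by Gromov's theorem on open manifolds \cite{Gromov}, but
this form is not linear. A linear structure is controlled by an elliptic
complex on $M$, and for closed $M$ one might expect the rigidity of compact
complex manifolds, which form the case $E=0$. It is shown here that the
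behaviour changes when the rank of $E$ reaches the dimension of $M$.

\subsection*{Linear generalised complex structures and complex Lie algebroids}
Throughout, $m=\dim M$, $e=\rk E$ and $Q=TM\oplus E^*$, with projection
$\pr\colon Q\to TM$. A generalised complex structure $\JJ$ on the manifold $E$
is \textbf{linear} if it is a morphism of the double vector bundle
$TE\oplus T^*E$, whose sides are $E$ and $Q$. It then covers a morphism
$j\colon Q\to Q$ with $j^2=-\id$, called its \textbf{side}. Any $j$ with
$j^2=-\id$ makes $Q$ into a complex vector bundle $Q_j$, with the complex
linear map
\[
\lambda_j\colon Q_j\to T_\C M,\qquad
\lambda_j(\nu)=\tfrac12\bigl(\pr\nu-i\pr(j\nu)\bigr).
\]
The main theorem of \cite{HJ} (Theorem 1.3 there) identifies the linear
generalised complex structures with side $j$ with those complex Lie algebroid
structures on $Q_j$ which have anchor $\lambda_j$ and are \emph{quasi-real}.
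This last condition, recalled in Section \ref{sec_alg}, turns out to be
superfluous.

\begin{thm}\label{thm_alg}
The linear generalised complex structures on $E$ with side $j$ are in bijection
with the complex Lie algebroid structures on $Q_j$ with anchor $\lambda_j$.
\end{thm}

The proof is short. The point of the statement is that linear generalised
complex structures can now be built from arbitrary elliptic Lie algebroids.

\subsection*{The existence problem}
Not every $j$ is a side, since the image of $\lambda_j$ has to be involutive.
The natural question is which homotopy classes contain a side. By
\cite[Proposition 4.5]{HJ}, the homotopy classes of $j$ are the same as the
homotopy classes of linear generalised almost complex structures on $E$.

\begin{mydef}\label{def_flex}
A linear generalised complex structure over an open set $U\subseteq M$ is
\textbf{standard} if its Lie algebroid has injective anchor, or is isomorphic
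to the product $T_\C U\oplus\C^k$ of $T_\C U$ with an abelian Lie algebra.

A pair $(m,e)$ with $m+e$ even is \textbf{flexible} if the following holds for
every vector bundle $E$ of rank $e$ over an $m$-manifold $M$. Let $j$ be a
complex structure in the fibres of $Q$, let $S\subseteq M$ be closed and
possibly empty, and let $\JJ_0$ be a standard structure with side $j$ over a
neighbourhood of $S$. Then there is a linear generalised complex structure on
$E$ which equals $\JJ_0$ over a smaller neighbourhood of $S$, and whose side is
homotopic to $j$ relative to that neighbourhood.
\end{mydef}

For $e\leq m$ the Lie algebroids of standard structures are those of
transversely holomorphic foliations with $e$-dimensional leaves. For $e\geq m$
the model is $T^*M\times\C^k$. The main result determines all flexible pairs.

\begin{thm}\label{main}
Let $m+e$ be even. If $m\geq 3$, then $(m,e)$ is flexible if and only if
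$e\geq m$. If $m\leq 2$, then $(m,e)$ is flexible if and only if
$(m,e)\neq(2,2)$.
\end{thm}

\begin{cor}\label{cor_main}
If $\rk E\geq\max(\dim M,3)$, the following are equivalent.
\begin{enumerate}
\item $E$ carries a linear generalised complex structure.
\item $M$ is a brane with normal bundle $E$ in some generalised complex
manifold.
\item The total space of $E$ admits an almost complex structure.
\end{enumerate}
\end{cor}

The structures obtained for $e\geq m$ change type along a divisor. They come
from the complex logarithmic tangent bundles $T(-\log D)$, introduced in
\cite{CG} for smooth divisors and by Cavalcanti, Klaasse and Witte \cite{CKW}
for divisors with normal crossings. These bundles are subject to no topological
restriction.

\begin{thm}\label{thm_log}
Every complex vector bundle of rank $m$ over an $m$-manifold is isomorphic to
$T(-\log D)$ for some normal crossing divisor $D$.
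\end{thm}

\subsection*{Bundles of small rank}
The counterexample used for $e<m$ in Theorem \ref{main} has $S\neq\emptyset$.
In low dimensions the set $S$ is not needed.

\begin{thm}\label{thm_low}
For each of the non-flexible pairs with $m\leq4$, namely $(2,2)$, $(3,1)$,
$(4,0)$ and $(4,2)$, there are a bundle $E$ over a closed manifold and a
homotopy class of complex structures $j$ on $Q$ which contains no side.
\end{thm}

The cases $(3,1)$ and $(4,0)$ are restatements of results of Brunella and Ghys
\cite{Brunella96,Ghys} and of Van de Ven \cite{VdV}. Whether such examples exist
for $m\geq5$ and $e<m$ is not decided here. For $e=0$ this is the classical
problem of deforming almost complex structures on closed manifolds to
integrable ones. Over an open base the bound on the rank can be lowered.

\begin{thm}\label{thm_open}
Let $M$ be an open manifold which is homotopy equivalent to a locally finite
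simplicial complex of dimension $d<m$. If $e\geq d-2$, then every complex
structure $j$ on $Q$ is homotopic to the side of a linear generalised complex
structure. In particular this holds for every open $M$ if $e\geq m-2$.
\end{thm}

The opposite end of the range, $e=0$, was studied by Landweber \cite{Landweber},
among others, and has recently been settled by Qian and Tang \cite{QT}. See
Remark \ref{rmk_QT}.

\subsection*{Methodology}
A normal crossing divisor is essentially a generic immersion with complex
normal line bundle. The cobordism classes of such immersions are the homotopy
classes of maps to $\Omega^\infty\Sigma^\infty\C P^\infty$ \cite{Wells,KS}, and
Segal \cite{Segal} proved that $BU$ is a factor of this space. Theorem
\ref{thm_log} is a geometric form of Segal's splitting. Its proof is direct,
but follows the idea of Becker's transfer argument \cite{Becker}. For $e=m$ one
unstable obstruction remains, and it is removed by inserting small divisors.
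The use of mild singularities to obtain existence theorems on closed manifolds
goes back to Eliashberg \cite{Eliashberg}.

The obstruction for $e<m$ comes from a Cousin problem. It was suggested by
Brunella's global stability theorem for transversely holomorphic foliations
\cite{Brunella97}.

\subsection*{Outline of the paper}
Section \ref{sec_bg} collects the background. Section \ref{sec_alg} proves
Theorem \ref{thm_alg}, and Section \ref{sec_log} proves a relative form of
Theorem \ref{thm_log}. Section \ref{sec_large} contains the existence part of
Theorem \ref{main}. Section \ref{sec_small} gives the obstructions and completes
the proof. Section \ref{sec_open} treats open base manifolds.

\subsection*{Prerequisites and notation}
Manifolds are smooth, Hausdorff and second countable, and have no boundary
unless stated. A manifold is \emph{open} if it has no compact component.
Complex Lie algebroids are understood as in \cite{Weinstein}. Trivial bundles
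are denoted by their fibres. Continuous sections and homotopies are smoothed
without comment.

\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}
\section{Background}\label{sec_bg}

This section lists the topological results used later, and recalls elliptic
anchors and logarithmic tangent bundles.

\subsection{Topological tools}
For a finite-dimensional CW pair $(X,C)$, the elements of
$K(X,C)=[X/C,\Z\times BU]$ are represented by two complex vector bundles on $X$
together with an isomorphism over $C$. Such an element is zero if and only if
the isomorphism extends stably over $X$.

\begin{enumerate}
\item[(T1)] The pair $(U,U(r))$ is $2r$-connected, and the pairs $(O,O(r))$ and
$(O(r+s),O(r))$ are $(r-1)$-connected. Hence a stable isomorphism of rank $r$
bundles over $X$, which is an actual isomorphism over $C$, is homotopic
relative to $C$ to an actual isomorphism, provided that $\dim X\leq2r$ in the
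complex case and $\dim X\leq r-1$ in the real case.

\item[(T2)] The space $\VV_{m,e}$ of linear surjections $\R^{m+e}\to\R^m$ is
$(e-1)$-connected. For $m\geq 1$ and $e\geq2$, the group $\pi_e(\VV_{m,e})$ is
generated by the map $\gamma\colon S^e\to\VV_{m,e}$ given by
$\gamma(u)(x,y)=(x,\langle u,y\rangle)$ for $(x,y)\in\R^{m-1}\times\R^{e+1}$
\cite[\S25]{Steenrod}.

\item[(T3)] If $\dim Z<\dim X$, every fibrewise injective bundle map $TZ\to TX$
is homotopic through such maps to the differential of an immersion. If it is
already such a differential near a closed set, the homotopy can be taken
constant near that set \cite{Hirsch,EM}.

\item[(T4)] If $M$ is open and $\mathcal R\subseteq J^1(M,N)$ is open and
invariant under local diffeomorphisms of $M$, then every section of
$\mathcal R\to M$ is homotopic in $\mathcal R$ to the $1$-jet of a map
\cite{Gromov,EM}.
\end{enumerate}

\subsection{Elliptic anchors}
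Let $L\to M$ be a complex vector bundle and $\lambda\colon L\to T_\C M$ a complex
linear morphism. The \textbf{real anchor} $\rho=2\re\lambda\colon L\to TM$
determines $\lambda$ by $\lambda(a)=\frac12(\rho(a)-i\rho(ia))$. The anchor
$\lambda$ is \textbf{elliptic} if $\rho$ is surjective. An \textbf{elliptic Lie
algebroid} is a complex Lie algebroid with elliptic anchor \cite{Block}.

The real anchor of $(Q_j,\lambda_j)$ is $\pr$. Conversely, if $\lambda$ is
elliptic, then a splitting of $\rho$ identifies $(L,\lambda)$ with some
$(Q_j,\lambda_j)$, where $E^*=\ker\rho$. In this case
\[
L^{\real}=\lambda^{-1}(TM)=i\ker\rho
\]
is a real subbundle of $L$, see also \cite{Aguero}. The restriction
$\delta\colon L^{\real}\to TM$ of $\lambda$ has the same kernel as $\lambda$.
The \textbf{normal class} of $L$ is
\[
\nn(L)=[T_\C M]-[L]\in K(M).
\]
If $\lambda$ is invertible over a subcomplex $C$, it refines this to a class
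$\nn(L)\in K(M,C)$.

Now let $A\to N$ be an elliptic Lie algebroid. A bundle map $F\colon TM\to TN$
over $f\colon M\to N$ is \textbf{transverse} to $A$ if
$F(T_xM)+\delta(A^{\real}_{f(x)})=T_{f(x)}N$ for all $x\in M$. Then the exact
sequence
\begin{equation}\label{eq_pullback}
0\longrightarrow F^!A\longrightarrow T_\C M\oplus f^*A
\xrightarrow{\ F_\C-\lambda\ }f^*T_\C N\longrightarrow0
\end{equation}
defines a complex vector bundle $F^!A$, anchored by the projection to $T_\C M$.
For $F=Tf$ this is the usual pullback Lie algebroid $f^!A$.

\begin{lemma}\label{lem_pullback}
The anchor of $F^!A$ is elliptic, and
\[
(F^!A)^{\real}=\{(X,b)\in TM\oplus f^*A^{\real}\mid FX=\delta b\},\qquad
\nn(F^!A)=f^*\nn(A).
\]
The second identity holds in $K(M,C)$ if the anchor of $A$ is invertible
along $f(C)$.
\end{lemma}

\begin{proof}
Given $X\in T_xM$, choose $a\in A_{f(x)}$ with $\re\lambda(a)=FX$, and write
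$\im\lambda(a)=FY+\delta b$. Then $(X+iY,a-ib)\in F^!A$, which proves
ellipticity. The first identity is immediate. The sequence \eqref{eq_pullback}
says that the natural morphism from the complex $F^!A\to T_\C M$ to the complex
$f^*A\to f^*T_\C N$ has acyclic cone. This gives the second identity, in both
versions.
\end{proof}

\subsection{Normal crossing divisors}
The following is the notion of \cite{CKW}, phrased in terms of immersions.

\begin{mydef}
A \textbf{normal crossing divisor} $D$ on $M$ is a proper self-transverse
immersion $\iota\colon Z\to M$ of codimension two, together with local
equations. That is, near each point of $Z$ the corresponding branch of $\iota$
is given as the regular zero set of a complex function $w$ on $M$, and two
equations of the same branch differ locally by a nowhere vanishing factor. The
\textbf{support} of $D$ is $|D|=\iota(Z)$.
\end{mydef}

If $l$ branches pass through a point, their equations are part of a coordinate
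system $(w_1,\dots,w_l,x_{2l+1},\dots,x_m)$. The complex vector fields which
preserve each ideal $(w_a)$ are closed under the Lie bracket, and have the
local basis
\begin{equation}\label{eq_frame}
w_a\partial_{w_a},\qquad\partial_{\bar w_a},\qquad\partial_{x_b}.
\end{equation}
So they are the sections of an elliptic Lie algebroid $T(-\log D)$ of rank $m$,
whose anchor is invertible outside $|D|$. Its normal class is written $\nn(D)$.

The points lying on exactly $l$ branches form a stratum of codimension $2l$,
whose tangent spaces are the images of $\delta$. If a map $f$ into $M$ is
transverse to all strata, then the functions $w_a\circ f$ define a normal
crossing divisor $f^*D$, and \eqref{eq_frame} shows that
$T(-\log f^*D)=f^!T(-\log D)$. Thus $\nn(f^*D)=f^*\nn(D)$ by Lemma
\ref{lem_pullback}.

The differentials of the equations make the normal bundle $N_\iota\to Z$ into a
complex line bundle.

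\begin{lemma}\label{lem_equations}
Let $\iota$ be a proper self-transverse immersion of codimension two. Every
complex structure on $N_\iota$ is induced by a system of equations. If such a
system is given near a closed subset of $Z$, it can be kept near that subset.
\end{lemma}

\begin{proof}
Choose local defining functions $w^\alpha$ whose differentials are complex
linear on $N_\iota$, and local frames $n_\alpha$ of $N_\iota$ with
$dw^\alpha(n_\alpha)=1$. Let $(\chi_\alpha)$ be a subordinate partition of unity
on $Z$, and let $p\colon B\to Z$ be an immersed tubular neighbourhood. The
section $\sum_\alpha w^\alpha\,p^*(\chi_\alpha n_\alpha)$ of $p^*N_\iota$ vanishes
on $Z$, and its normal derivative is the identity. Its coefficients in local
frames are the required equations. Where all the $w^\alpha$ that occur generate
the same ideal, the new equations generate this ideal too.
\end{proof}

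\begin{lemma}\label{lem_embedded}
Let $s_1,\dots,s_r$ be sections of complex line bundles $H_1,\dots,H_r$ with
connections. Assume that they are transverse to zero and that their zero sets
are in general position, and let $D$ be the divisor with these equations. Then
$T(-\log D)$ is the kernel of the surjection
\[
T_\C M\oplus\C^r\to H_1\oplus\dots\oplus H_r,\qquad
(X,c)\mapsto(\nabla_Xs_a-c_as_a)_a.
\]
In particular $\nn(D)=\sum_a([H_a]-1)$.
\end{lemma}

\begin{proof}
Surjectivity follows from general position. A vector field $X$ is logarithmic
if and only if $\nabla_Xs_a=c_as_a$ for smooth functions $c_a$, and these
functions are determined by $X$.
\end{proof}

\section{Linear generalised complex structures and elliptic Lie algebroids}
\label{sec_alg}

This section removes the quasi-reality condition, and translates the existence
problem into one about elliptic Lie algebroids.

\subsection{Quasi-reality; proof of Theorem \ref{thm_alg}}
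A \textbf{dull bracket} on $Q$ is an $\R$-bilinear bracket on $\Gamma(Q)$ which
satisfies the Leibniz rule with anchor $\pr$ in both arguments, and which $\pr$
sends to the Lie bracket of vector fields. The map
$\nu\mapsto\frac12(\nu-ij\nu)$ identifies $Q_j$ with the $i$-eigenbundle
$Q^{1,0}\subseteq Q_\C$ of $j$, and $\lambda_j$ with the restriction of
$\pr_\C$. A complex Lie algebroid bracket on $(Q_j,\lambda_j)$ is
\textbf{quasi-real} if it is the restriction to $Q^{1,0}$ of a complexified
dull bracket \cite[Definition 1.2]{HJ}.

\begin{proof}[Proof of Theorem \ref{thm_alg}]
By \cite[Theorem 1.3]{HJ} it suffices to show that every Lie algebroid bracket
$[\cdot\,,\cdot]$ on $Q^{1,0}$ with anchor $\pr_\C$ is quasi-real. A connection
on $E^*$ gives the skew-symmetric dull bracket
\[
\llb(X,\epsilon),(Y,\eta)\rrb_0=([X,Y],\nabla_X\eta-\nabla_Y\epsilon).
\]
Complexify it, and set $\psi(u,v)=[u,v]-\llb u,v\rrb_0$ for
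$u,v\in\Gamma(Q^{1,0})$. Both brackets satisfy the same Leibniz rule, so $\psi$
is a skew-symmetric tensor. Both are sent by $\pr_\C$ to the Lie bracket, so
$\psi$ has values in $E^*_\C$. Extend $\psi$ to $Q_\C$ so that it vanishes when
one argument lies in $\overline{Q^{1,0}}$. Then $\Psi=\psi+\bar\psi$ is a real
$E^*$-valued $2$-form on $Q$ which restricts to $\psi$ on $Q^{1,0}$. Hence
$\llb\cdot\,,\cdot\rrb_0+\Psi$ is a skew-symmetric dull bracket inducing
$[\cdot\,,\cdot]$.
\end{proof}

The bijection of \cite{HJ} is given by local formulas, so it commutes with
restriction to open subsets of $M$.

\subsection{Homotopies of anchors}
It is convenient to fix the complex vector bundle $Q_j$ and to move the anchor
instead of $j$.

\begin{lemma}\label{lem_homotopy}
Suppose that $Q_j$ carries an elliptic Lie algebroid structure whose real anchor
is homotopic to $\pr$ through surjections $Q\to TM$. Then $j$ is homotopic to
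the side of a linear generalised complex structure whose Lie algebroid is
isomorphic to the given one. Over the set where the first homotopy is constant,
the second is constant and the isomorphism is the identity.
\end{lemma}

\begin{proof}
Let $\rho_t$ be the homotopy, with $\rho_0=\pr$, and let $\sigma_t$ be a smooth
family of right inverses. In each fibre solve the linear equation
$\dot h_t=-\sigma_t\dot\rho_th_t$ with $h_0=\id_Q$. Then $\rho_th_t=\pr$ for
all $t$. Set $j_t=h_t^{-1}jh_t$. The isomorphism $h_1\colon Q_{j_1}\to Q_j$
pulls the given structure back to a Lie algebroid structure with real anchor
$\pr$, hence with anchor $\lambda_{j_1}$. Now apply Theorem \ref{thm_alg}.
\end{proof}

\section{Vector bundles as logarithmic tangent bundles}\label{sec_log}

This section shows that every $K$-theory class of virtual rank zero is the
normal class of a divisor. By Lemma \ref{lem_embedded}, unions of embedded
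divisors only give sums of line bundles. So components which cross themselves
are needed already on $S^4$.

\subsection{The divisor of a vector bundle}
Let $V$ be a complex vector bundle of rank $r\geq1$ over a closed manifold $X$.
Let $p\colon P\to X$ be its bundle of complex lines, $H\subseteq p^*V$ the
tautological line bundle and $T_p$ the vertical tangent bundle. Choose a section
$\sigma$ of $T_p\oplus H$ which is transverse to zero. Its zero set $Z$ is a
closed manifold of dimension $\dim X-2$. Splittings of the exact sequences
\[
0\to TZ\to TP|_Z\xrightarrow{\,d\sigma\,}(T_p\oplus H)|_Z\to0,\qquad
0\to T_p\to TP\to p^*TX\to0
\]
give an isomorphism $TZ\oplus H\oplus T_p\cong p^*TX\oplus T_p$ over $Z$. Adding
a complement of $T_p$ yields a stable, fibrewise bijective bundle map
\[
\Theta_\sigma\colon TZ\oplus H|_Z\to TX
\]
over $p|_Z$, which is well defined up to homotopy.

A divisor with immersion $\iota\colon Z\to X$, together with a complex
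isomorphism $H|_Z\cong N_\iota$, also gives a fibrewise bijective bundle map
$TZ\oplus H|_Z\to TX$, this time over $\iota$. Call the divisor
\textbf{adapted} to $(V,\sigma)$ if the isomorphism can be chosen so that this
bundle map is stably homotopic to $\Theta_\sigma$. The base map is allowed to
vary during the homotopy.

\begin{prop}\label{prop_segal}
Adapted divisors exist, and each of them has normal class $[V]-r$.
\end{prop}

\begin{proof}
\emph{Existence.} By (T1), $\Theta_\sigma$ is homotopic to an actual bundle
map. By (T3), the restriction of this map to $TZ$ is homotopic to the
differential of an immersion $\iota$, which can be made self-transverse by a
small perturbation. Carrying the cokernel along the homotopy identifies $H|_Z$
with $N_\iota$. Lemma \ref{lem_equations} provides equations for the resulting
complex structure on $N_\iota$.

\emph{Independence of the choices.} Let $D_0$ and $D_1$ be adapted to
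$(V,\sigma_0)$ and $(V,\sigma_1)$. Choose a section $\sigma$ of $T_p\oplus H$
over $P\times\R$ which is transverse to zero, equal to $\sigma_0$ for $t\ll0$
and equal to $\sigma_1$ for $t\gg0$. Its zero set $W$ has dimension $\dim X-1$
and comes with a stable bundle map $TW\oplus H|_W\to T(X\times\R)$. Insert the
given homotopies along the two ends of $W$. Outside a compact set, the bundle
map is then that of $D_0\times\R$ or of $D_1\times\R$. Repeat the existence
argument relative to the ends. Since a compact part of $W$ has bounded image in
the direction of $\R$, this produces a normal crossing divisor on $X\times\R$
which equals $D_0\times\R$ for $t\ll0$ and $D_1\times\R$ for $t\gg0$.
Restricting its logarithmic tangent bundle to two slices gives
\[
T(-\log D_0)\oplus\C\cong T(-\log D_1)\oplus\C.
\]
So all adapted divisors have the same normal class. Denote it by $\kappa(V)$.

\emph{Naturality.} Let $g\colon X'\to X$ be a fibre bundle with closed fibre,
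and let $D$ be adapted to $(V,\sigma)$ through a homotopy $\Theta_t$ over maps
$f_t\colon Z\to X$ with $f_0=p|_Z$ and $f_1=\iota$. The zero set of $g^*\sigma$
is $f_0^*X'$, and the source of the immersion of $g^*D$ is $f_1^*X'$. A
connection on $X'\to X$ identifies all the bundles $f_t^*X'$ and splits their
tangent bundles. Adding the identity of the vertical tangent bundle to
$\Theta_t$ shows that $g^*D$ is adapted to $(g^*V,g^*\sigma)$. Hence
$\kappa(g^*V)=g^*\kappa(V)$.

\emph{The split case.} Suppose that $V=H_1\oplus\dots\oplus H_r$ is a sum of
line bundles. Let $v$ be the vertical vector field on $P$ generated by the flow
which multiplies $H_a$ by $\exp(at)$. It vanishes exactly on the $r$ sections
$X_a=\mathbb P(H_a)\cong X$. Its derivative on
\[
T_p|_{X_a}=\bigoplus_{b\neq a}\Hom(H_a,H_b)
\]
is multiplication by $b-a$ on the summand with index $b$. This is homotopic to
the identity, because $\C\setminus\{0\}$ is connected. Choose sections $s_a$ of
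$H_a=H|_{X_a}$ as in Lemma \ref{lem_embedded}, extend them to a section $s$ of
$H$, and set $\sigma=(v,s)$. Then $Z$ is the disjoint union of the sets
$s_a^{-1}(0)\subseteq X_a$. On $TX_a\oplus T_p$ the derivative of $\sigma$ is
triangular, with diagonal entries $ds_a$ and $dv$. So $\sigma$ is transverse to
zero, and the divisor with equations $s_1,\dots,s_r$ is adapted to
$(V,\sigma)$. Lemma \ref{lem_embedded} gives $\kappa(V)=[V]-r$.

For general $V$, let $g\colon X'\to X$ be its bundle of complete flags. Then
$g^*V$ splits, and $g^*\colon K(X)\to K(X')$ is injective
\cite[\S2.7]{Atiyah}. The last two steps give $\kappa(V)=[V]-r$.
\end{proof}

\subsection{The relative statement; proof of Theorem \ref{thm_log}}
Theorem \ref{thm_log} is the case $C=\emptyset$, $k=0$ of part (2) below.

\begin{thm}\label{thm_log_rel}
Let $M$ be any $m$-manifold, and let $C$ be a subcomplex of a smooth
triangulation of $M$.
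\begin{enumerate}
\item Every $\xi\in K(M,C)$ of virtual rank zero is the normal class of a normal
crossing divisor $D$ with $|D|\cap C=\emptyset$.
\item Let $L\to M$ be a complex vector bundle of rank $m+k$ with $k\geq0$, and
let $\phi\colon L|_C\to(T_\C M\oplus\C^k)|_C$ be an isomorphism. Then there is a
normal crossing divisor $D$ with $|D|\cap C=\emptyset$ such that $\phi$ extends
to an isomorphism $L\to T(-\log D)\oplus\C^k$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $G$ be the Grassmannian of $r$-planes in $\C^{2r}$, with tautological
bundle $V$. By Proposition \ref{prop_segal}, $G$ has a divisor $D_G$ with
$\nn(D_G)=[V]-r$. Fix a point $o\notin|D_G|$. The same identity holds in
$K(G,o)$, since this group injects into $K(G)$. As $M$ has finite dimension,
cellular approximation gives, for large $r$, a map $f\colon(M,C)\to(G,o)$ with
$\xi=f^*([V]-r)$. After a homotopy, $f$ is smooth, constant near $C$, and
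transverse to all strata of $D_G$. Take $D=f^*D_G$.

(2) Apply (1) to the class defined by $T_\C M\oplus\C^k$, $L$ and $\phi$. Then
the class defined by $T(-\log D)\oplus\C^k$, $L$ and $\phi$ is zero. So $\phi$
extends stably, and by (T1) it extends to an actual isomorphism.
\end{proof}

\section{Vector bundles of large rank}\label{sec_large}

Theorem \ref{thm_log_rel} puts an elliptic Lie algebroid structure on $Q_j$
whenever $e\geq m$. This section brings its real anchor into the homotopy class
of $\pr$.

\subsection{A local modification}
Regard $\VV_{m,m}$ as the space of real linear surjections $\C^m\to\R^m$, with
base point $2\re$. Let $D$ be a divisor with compact support in $\R^m$. Consider
a trivialisation $\C^m\to T(-\log D)$ which is inverse to the anchor outside a
compact set. In this trivialisation the real anchor is a map
$\R^m\to\VV_{m,m}$ which equals $2\re$ outside a compact set. So it defines an
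element of $\pi_m(\VV_{m,m})$.

\begin{prop}\label{prop_local}
If $m\geq3$, every element of $\pi_m(\VV_{m,m})$ arises in this way.
\end{prop}

\begin{proof}
Since $m-1\geq2$, every integer $\chi$ is the Euler characteristic of a compact
smooth domain in $\R^{m-1}$: take a disjoint union of balls and of balls with
two $1$-handles attached. Write this domain as $\{g\leq0\}$, where $g$ is a
Morse function which tends to $+\infty$ at infinity and has $0$ as a regular
value. Choose $T>0$ with $g+T>0$. On $\R^m\times[0,T]$, with coordinates
$(x',x_m,t)$, set
\[
w=g(x')+t+ix_m,\qquad
\mathcal L=\{(X,c)\in\C^m\oplus\C\mid dg(X')+iX_m=cw\},
\]
where $X=(X',X_m)$. This is a complex vector bundle with fibre coordinates
$(X',c)$. Anchor it by $(X,c)\mapsto X$. By Lemma \ref{lem_embedded}, its
restriction to $t=0$ is $T(-\log D)$ for the compact divisor $D$ with equation
$g(x')+ix_m$.

The anchor is invertible where $w\neq0$. For a large open ball $B$, its inverse
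therefore trivialises $\mathcal L$ over
\[
(\R^m\times\{T\})\cup\bigl((\R^m\setminus B)\times[0,T]\bigr).
\]
This set is a deformation retract of $\R^m\times[0,T]$, so the trivialisation
extends. The real anchor becomes a homotopy
$\rho_t\colon S^m=\R^m\cup\{\infty\}\to\Hom_\R(\C^m,\R^m)$, where $\rho_0$ is the
real anchor of $T(-\log D)$ and $\rho_T$ is constant. Since $\VV_{m,m}$ is
$(m-1)$-connected, the class of $\rho_0$ can be computed in homology from the
points at which this homotopy leaves $\VV_{m,m}$.

In the fibre coordinates $(X',c)$ one has
\[
\re X=\bigl(\re X',\ -dg(\im X')+x_m\re c+(g+t)\im c\bigr).
\]
Up to a fixed real linear change of the fibre coordinates, this is the map
$\gamma(u)$ of (T2), with
\[
u=(-dg,\ x_m,\ g+t)\in\R^{m+1}.
\]
So surjectivity fails exactly at the zeros of $u$. There is one zero for each
critical point of $g$ in $\{g<0\}$. If the critical point has index $\ell$, the
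zero is nondegenerate with local degree $(-1)^{m-1+\ell}$. On a small ball
around it, the two trivialisations of $\mathcal L$ differ by a map to
$GL_m(\C)$, which is homotopic to the constant map $\id$. Hence the restriction
of the homotopy to the boundary of this ball represents $(-1)^{m-1+\ell}[\gamma]$.
Summing over the critical points gives
\[
[\rho_0]=\varepsilon\,\chi\,[\gamma],
\]
with a sign $\varepsilon$ that depends only on $m$. By (T2), these classes
exhaust $\pi_m(\VV_{m,m})$.
\end{proof}

\subsection{The flexible pairs}

\begin{thm}\label{thm_flexible}
If $e-m=2k\geq0$ and $(m,e)\neq(2,2)$, then $(m,e)$ is flexible. The linear
generalised complex structure can be chosen with Lie algebroid isomorphic to
$T(-\log D)\oplus\C^k$, for a normal crossing divisor $D$ disjoint from $S$.
\end{thm}

\begin{proof}
If $e=m\leq1$, then $\lambda_j$ is invertible. So there is exactly one Lie
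algebroid structure with this anchor, and there is nothing to prove. Assume from
now on that $e>m$ or $e=m\geq3$.

Let $j$, $S$ and $\JJ_0$ be as in Definition \ref{def_flex}, with $\JJ_0$ defined
over the open set $U\supseteq S$. There is an isomorphism of Lie algebroids
$\phi\colon Q_j|_U\to T_\C U\oplus\C^k$. Indeed, this also holds if the anchor is
injective, since then $k=0$ and the anchor is invertible. Choose a neighbourhood
$C\subseteq U$ of $S$ which is a subcomplex of a smooth triangulation of $M$. By
Theorem \ref{thm_log_rel}, $\phi|_C$ extends to an isomorphism
$Q_j\to T(-\log D)\oplus\C^k$. This gives $Q_j$ an elliptic Lie algebroid
structure which agrees with that of $\JJ_0$ near $S$. Its real anchor $\rho$
equals $\pr$ over $C$.

Both $\rho$ and $\pr$ are sections of a bundle over $M$ with fibre $\VV_{m,e}$.
If $e>m$, they are homotopic relative to $C$ by (T2), and Lemma
\ref{lem_homotopy} finishes the proof.

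Let $e=m\geq3$. By (T2), $\pr$ is homotopic relative to $C$ to a section $\rho'$
which equals $\rho$ on the $(m-1)$-skeleton. After a further homotopy,
$\rho'=\rho$ outside a locally finite family of disjoint closed balls, one in the
interior of each $m$-simplex not contained in $C$. These balls can be chosen
disjoint from $|D|$. Identify a slightly larger open ball with $\R^m$, and
identify $Q_j$ over it with $T_\C\R^m$ by means of the anchor just constructed.
Then $\rho'$ defines an element of $\pi_m(\VV_{m,m})$. Replace the Lie algebroid
structure over this ball by one given by Proposition \ref{prop_local} for that
element. This changes nothing outside a compact subset of the ball.

After doing this in every ball, $Q_j$ is the logarithmic tangent bundle of a
larger divisor. Its real anchor is homotopic relative to $C$ to $\rho'$, and
hence to $\pr$. Lemma \ref{lem_homotopy} applies again.
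\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Along the zero section $M\subseteq E$, the sum of the tangent and the conormal
bundle of $M$ is $TM\oplus E^*$. It is the zero section of
$TE\oplus T^*E\to Q$, so a linear $\JJ$ preserves it and acts on it by $j$. This
says that $M$ is a brane in the sense of \cite{Gualtieri}, and (1) implies (2).
The generalised tangent bundle of any brane $M$ with normal bundle $E$ is a
complex vector bundle, and an extension of $TM$ by $E^*$. As $TE$ is isomorphic
to the pullback of $TM\oplus E^*$, (2) implies (3). Finally, (3) gives a complex
structure on $TE|_M\cong Q$, and Theorem \ref{thm_flexible} gives (1).
\end{proof}

\section{Vector bundles of small rank}\label{sec_small}

This section gives the obstructions needed for Theorems \ref{main} and
\ref{thm_low}.

\subsection{A standard structure which does not extend}
Let $L$ be an elliptic Lie algebroid over $M$. The symbol of its differential
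$d_L$ at a real covector $\eta\neq0$ is, up to a constant factor, exterior
multiplication by $\eta\circ\lambda\neq0$. So the complex
$(\Gamma(\wedge^\bullet L^*),d_L)$ is elliptic, and $H^1(L)$ has finite dimension
if $M$ is closed.

Moreover, after a choice of metrics, $d_L^*d_L$ is a scalar operator of order two
on functions, with real positive definite principal symbol
$|\eta\circ\lambda|^2$. By Aronszajn's unique continuation theorem
\cite{Aronszajn}, \cite[\S17.2]{Hormander}, a solution of $d_Lf=0$ on a connected
open set is therefore constant as soon as it is constant near one point.

\begin{prop}\label{prop_rigid}
Let $m\geq3$ and $m-e=2q>0$. There are a bundle $E$ of rank $e$ over the
$m$-torus, a complex structure $j$ on $Q$, and a standard structure with side $j$
near a closed set $S$, whose germ along $S$ extends to no linear generalised
complex structure on $E$.
\end{prop}

\begin{proof}
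Set $\Sigma=\C/(\Z+i\Z)$, $Y=\Sigma^{q-1}\times(\R/\Z)^e$ and $M=\Sigma\times Y$.
Use the coordinate $z_1$ on the first factor, and $z_2,\dots,z_q,x_1,\dots,x_e$
on $Y$. If $e\geq1$, put $y=x_1$ and $X=\partial_{x_1}$. If $e=0$, then $q\geq2$;
put $y=\re z_2$ and $X=2\partial_{\bar z_2}$. In both cases $dy(X)=1$ and
$dz_a(X)=0$ for all $a$. By Fourier series, the eigenvalues of $X$ on
$C^\infty(Y,\C)$ lie in $2\pi(\Z+i\Z)$. In particular none of them is a nonzero
integer.

Fix a point $z_*\neq0$ in $\Sigma$. Choose a smooth function
$h\colon\Sigma\to\C$ which vanishes near $0$ and equals $u=z_1-z_*$ near $z_*$.
Let $L\subseteq T_\C M$ be the common kernel of the forms
\[
dz_1-h\,dy,\quad dz_2,\quad\dots,\quad dz_q.
\]
These forms and their conjugates are pointwise independent, so the inclusion of
$L$ is an elliptic anchor. Thus $L\cong Q_j$ for a bundle $E$ of rank
$2(m-q)-m=e$. Near $S=\{0,z_*\}\times Y$ the bundle $L$ is involutive, because
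$du-u\,dy=\exp(y)\,d(u\exp(-y))$. So it defines a standard structure there.

Suppose that an elliptic Lie algebroid $L'$ over $M$ agrees with $L$ near $S$.
Let $\beta(z_1)$ be a cutoff function which equals $1$ near $0$ and is supported
in a small disc. For $n\geq1$ the form $d_{L'}(\beta z_1^{-n})$ vanishes on a
punctured neighbourhood of $\{0\}\times Y$, so it extends to a smooth closed form
on $M$. Since $H^1(L')$ has finite dimension, some nontrivial linear combination
of these forms is $d_{L'}f_0$ for a smooth function $f_0$ on $M$. Hence there is
an unbounded function
\[
f=\beta\sum_{n=1}^{n_0}c_nz_1^{-n}-f_0
\]
on the connected manifold $(\Sigma\setminus\{0\})\times Y$ with $d_{L'}f=0$.

Near $\{z_*\}\times Y$ the vector fields $\partial_{\bar u}$ and $X+u\partial_u$
are sections of $L$, so they annihilate $f$. Therefore $f=\sum_{n\geq0}a_nu^n$
with $a_n\in C^\infty(Y,\C)$ and $Xa_n=-na_n$. It follows that $a_n=0$ for
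$n\geq1$. Along $u=0$ the bundle $L$ contains all $\partial_{\bar z_a}$ and
$\partial_{x_b}$, so $a_0$ is constant. By unique continuation $f$ is constant,
which is a contradiction.
\end{proof}

\subsection{Bases of dimension at most four; proofs of Theorems \ref{thm_low} and \ref{main}}
For a complex structure $j$ on $Q$, let $\mu\colon E^*\to TM$ be the restriction
of $\pr\circ j$. Then $\ker\mu=E^*\cap jE^*=\ker\lambda_j$. Under the isomorphism
$j\colon E^*\to Q_j^{\real}$, the map $\mu$ becomes $2\delta$.

\begin{lemma}\label{lem_rank2}
Let $e=2$ and $m\in\{2,4\}$, and let $j$ be a side. Near each point of $M$ there
are complex coordinates, a real trivialisation $E^*\cong\C$ and a holomorphic
vector field $v$ such that $\mu(c)=\re(cv)$. In particular, if $M$ is connected,
then $\mu$ is either identically zero or nonzero on a dense set.
\end{lemma}

\begin{proof}
Let $m=2$. By ellipticity, $Q_j$ has a local section $a$ such that $\lambda_j(a)$
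and its conjugate are independent. After rescaling $a$, there is an isothermal
coordinate $z$ with $\lambda_j(a)=\partial_{\bar z}$. Complete $a$ to a frame
$(a,b)$ with $\lambda_j(b)=h\partial_z$. If $[a,b]=\alpha a+\beta b$, then
$\partial_{\bar z}h=\beta h$. Solve $\partial_{\bar z}\varphi=\beta$ and replace
$b$ by $\exp(-\varphi)b$. This makes $h$ holomorphic. Now $Q_j^{\real}$ consists
of the elements $cb+\overline{ch}\,a$ with $c\in\C$, and $\delta$ sends such an
element to $2\re(ch\partial_z)$.

For $m=4$ use the following consequence of Bailey's theorem
\cite[Theorem 3.1]{Bailey}. Near each point of an even-dimensional brane there is
a complex structure on the ambient manifold for which the Poisson bivector of
$\JJ$ is the real part of a holomorphic one, and the brane is a complex
coisotropic submanifold. Apply this to the zero section of $E$. The map $\mu$ is
the restriction of the Poisson bivector to the conormal bundle $E^*$ of $M$. So
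locally it is a holomorphic morphism from a line bundle to $TM$.

By the identity theorem, the interior of $\{\mu=0\}$ is closed. This gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_low}]
In all four cases $E$ is a trivial bundle.

\emph{The pair $(2,2)$.} Let $M$ be the $2$-torus and let $j$ be a side. If
$\mu=0$, then $Q_j$ is an extension of the complex line bundles $TM$ and $E^*$.
Both are trivial as real bundles, so $c_1(Q_j)=0$. Otherwise, apply $\mu$ to a
nowhere vanishing section of $E^*$. By Lemma \ref{lem_rank2}, the resulting
vector field vanishes exactly where $\mu$ is not injective, and its zeros are
isolated with positive index. As $\chi(M)=0$, there are no zeros. So $\lambda_j$
is invertible, and again $c_1(Q_j)=0$. On the other hand, if $H$ is a complex
line bundle of degree $2$, then $H\oplus\C$ is trivial as a real bundle, because
its second Stiefel--Whitney class vanishes. This gives a complex structure on
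$Q$ with $c_1\neq0$.

\emph{The pair $(3,1)$.} Let $M$ be a closed orientable hyperbolic $3$-manifold.
Then $Q$ is trivial and has a complex structure. For any $j$, the kernel of
$\lambda_j$ is a complex subspace of the real line $E^*$, so it is zero. If $j$
were a side, the image of $\lambda_j$ would define a transversely holomorphic
flow, by the complex Frobenius theorem \cite{Nirenberg}. By the classification in
\cite{Brunella96,Ghys}, a closed connected orientable $3$-manifold with such a
flow is Seifert fibred or a torus bundle over the circle. This excludes $M$.

\emph{The pair $(4,0)$.} A side is an integrable complex structure on $M$, and
some closed almost complex $4$-manifolds have none \cite{VdV}.

\emph{The pair $(4,2)$.} The argument follows the obstruction to achiral
Lefschetz pencils in \cite[\S8.4]{GS}. Let $M$ be the connected sum of two copies
of $S^1\times S^3$. It is stably parallelisable, so $Q$ is trivial and has a
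complex structure. Moreover $H^2(M;\Z)=0$ and $\chi(M)=-2$. The identity
$c_1^2=2\chi+3\operatorname{sign}$ shows that $M$ is not almost complex.

Suppose that $j$ is a side. Then $\mu$ is not identically zero, since otherwise
$j$ would induce a complex structure on $Q/E^*=TM$. Cover $M$ by finitely many
connected charts as in Lemma \ref{lem_rank2}. Dividing out the greatest common
divisor of the two components of $v$, one can assume that in each chart
$v=hv'$, with $h$ a holomorphic function and $v'$ a holomorphic vector field with
at most one zero. Let $\Gamma$ be the finite set of these zeros.

On the dense set $\{\mu\neq0\}$, the plane field $\mu(E^*)$ is oriented by $E^*$.
In each chart it is the complex line field of $v'$, and its orientation differs
from the complex one by a constant sign. So it extends to an oriented plane field
on $M\setminus\Gamma$. As $H^2(M\setminus\Gamma;\Z)=0$, this plane field has a
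nowhere vanishing section. On a small sphere around a zero of $v'$, the section
is $\re(\varphi v')$ for a map $\varphi\colon S^3\to\C\setminus\{0\}$, which is
null-homotopic. Its index is therefore that of $v'$, which is positive. The
Poincar\'e--Hopf theorem gives $\chi(M)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The pairs with $e\geq m$ other than $(2,2)$ are flexible by Theorem
\ref{thm_flexible}, and $(2,2)$ is not flexible by the first case above. The
pairs with $e<m$ and $m\geq3$ are not flexible by Proposition \ref{prop_rigid}.
Only $(2,0)$ remains. There $\lambda_j$ embeds $Q_j$ as a line subbundle of
$T_\C M$, which is automatically involutive. So every $j$ is the side of exactly
one structure, and the pair is flexible.
\end{proof}

\section{Vector bundles over open manifolds}\label{sec_open}

Over an open manifold, (T4) allows one to pull back an elliptic Lie algebroid
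from an auxiliary manifold. This section gives a criterion for doing so, and then
builds the auxiliary algebroid from a divisor.

\subsection{Pulling back an elliptic Lie algebroid}
For an elliptic Lie algebroid $A\to N$, let $N_k$ be the set of points at which
the kernel of the anchor has complex dimension $k$.

\begin{prop}\label{prop_open}
Let $M$ be open and homotopy equivalent to a locally finite simplicial complex
$\Lambda$ of dimension $d<m$, and let $j$ be a complex structure on $Q$. Suppose
that there are an elliptic Lie algebroid $A\to N$ and a map $f\colon M\to N$ such
that
\begin{enumerate}
\item $f^*\nn(A)=\nn(Q_j)$, and
\item for each $k\geq1$, the set $N_k$ is empty or a submanifold of codimension
at least $d-e+2k$.
\end{enumerate}
Then $j$ is homotopic to a side.
\end{prop}

\begin{proof}
Pull $f$ and all bundles on $M$ back to $\Lambda$. After a homotopy, $f$ is
smooth and transverse to all $N_k$ with $k\geq1$ on each open simplex. Then
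$f^{-1}(N_k)$ is a countable union of manifolds of dimension at most $e-2k$.

Set $B=f^*A^{\real}$. The real bundle underlying $A$ is isomorphic to
$A^{\real}\oplus TN$, so (1) gives
\[
[B]=[f^*TN]-[TM]+[E^*]
\]
in real $K$-theory. Replacing $A$ by $A\times T_\C\R^n$ over $N\times\R^n$
preserves the hypotheses and raises the rank of $B$ by $n$. So one can assume
that $B\cong E^*\oplus B'$, where $[B']=[f^*TN]-[TM]$.

At a point of $f^{-1}(N_k)$, the space $B/\ker\delta$ has dimension
$\rk B'+e-2k$. The linear maps $B'\to B$ whose composite with $\delta$ is not
injective therefore form a finite union of submanifolds of codimension at least
$e-2k+1$. By Sard's theorem, a generic small perturbation of the inclusion
$B'\to B$ avoids these for all $k\geq1$. For $k=0$ it suffices that the perturbed
map is still injective. So one can assume that $\delta$ is injective on $B'$
everywhere, and still $B/B'\cong E^*$.

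A complement of $\delta(B')$ in $f^*TN$ is stably isomorphic to $TM$, and hence
isomorphic to it by (T1). This gives an injective bundle map $F\colon TM\to TN$
over $\Lambda$ which is transverse to $A$. By Lemma \ref{lem_pullback} and (T1),
\begin{equation}\label{eq_formal}
F^!A\cong Q_j,\qquad(F^!A)^{\real}\cong\delta^{-1}(F(TM))\cong B/B'\cong E^*.
\end{equation}
Transverse bundle maps are the sections of an open subset
$\mathcal R\subseteq J^1(M,N)$. This subset is invariant under local
diffeomorphisms of $M$, and is a fibre bundle over $M$. Since $\Lambda\to M$ is a
homotopy equivalence, there is a transverse $F$ over $M$ itself which satisfies
\eqref{eq_formal}.

Regard the real anchor $\rho$ of $F^!A$ as a surjection $Q_j\to TM$. Its kernel
is isomorphic to $E^*$, so $\rho=\pr\circ g$ for a real automorphism $g$ of $Q$.
By (T1) and $d<m$, the automorphism $g$ is homotopic to $h\oplus\id_{E^*}$ for an
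automorphism $h$ of $TM$. Replacing $F$ by $F\circ h$ does not change the complex
vector bundle $F^!A$ up to isomorphism, and replaces $\rho$ by $h^{-1}\circ\rho$,
which is homotopic to $\pr$.

By (T4), $F$ is homotopic through transverse bundle maps to the differential of a
map $f_1$. Along this homotopy the bundles $F^!A$ form a family with elliptic
anchors. So the Lie algebroid $f_1^!A$ can be identified with $Q_j$ in such a way
that its real anchor is homotopic to $\pr$. Now apply Lemma \ref{lem_homotopy}.
\end{proof}

\subsection{The auxiliary Lie algebroid; proof of Theorem \ref{thm_open}}

\begin{proof}[Proof of Theorem \ref{thm_open}]
If $e\geq m$, then Theorem \ref{thm_log_rel} gives an elliptic Lie algebroid
structure on $Q_j$. Its real anchor is homotopic to $\pr$ by (T2), because $d<e$.
So Lemma \ref{lem_homotopy} applies.

Now let $m-e=2q>0$. The class $\xi=\nn(Q_j)-q$ has virtual rank zero. Let $H$ be
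its determinant line bundle. By Theorem \ref{thm_log_rel}, there is a divisor $D$
on $M$ with
\[
\nn(D)=\xi-[H^{-1}]+1.
\]
The determinant of the anchor of $T(-\log D)$ is a section $s$ of
$\det\nn(D)\cong H^2$. By \eqref{eq_frame}, it is locally $w_1\cdots w_l$ times a
nowhere vanishing section. Let $p\colon N'\to M$ be the total space of $H^{-1}$,
and define $\Phi\colon N'\to\C$ by $\Phi(\eta)=\langle s,\eta\otimes\eta\rangle$.
For a suitable local fibre coordinate $w_0$ one has $\Phi=w_0^2w_1\cdots w_l$.

Consider the vector fields on $N'$ which are logarithmic along $p^*D$ and along
the zero section, and which annihilate $\Phi$. They are closed under the Lie
bracket and have the local basis
\[
w_a\partial_{w_a}-\tfrac12w_0\partial_{w_0}\quad(1\leq a\leq l),\qquad
\partial_{\bar w_a}\quad(0\leq a\leq l),\qquad\partial_{x_b}.
\]
So they form an elliptic Lie algebroid $A'$. As a vector bundle, $A'$ is an
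extension of $p^*T(-\log D)$ by the line bundle spanned by $\partial_{\bar w_0}$.
Hence
\[
\nn(A')=p^*\bigl(\nn(D)+[H^{-1}]\bigr)=p^*\xi+1.
\]
For $k\geq1$, the kernel of its anchor has dimension $k$ exactly where $k+1$ of
the functions $w_0,\dots,w_l$ vanish. This is a submanifold of codimension
$2k+2$.

Set $N=N'\times\C^{q-1}$ and $A=A'\times T^{0,1}\C^{q-1}$, and let
$f\colon M\to N$ be the zero section. Then $f^*\nn(A)=\xi+q=\nn(Q_j)$. Moreover
$2k+2\geq d-e+2k$, because $e\geq d-2$. So Proposition \ref{prop_open} applies.
The last assertion of the theorem holds since every open $m$-manifold has the
homotopy type of a locally finite simplicial complex of dimension at most $m-1$.
\end{proof}

\begin{rmk}\label{rmk_QT}
By \cite[Theorem B]{QT}, every complex vector bundle of rank $q$ over a complex
of dimension at most $2q-1$ is the normal bundle of a holomorphic Haefliger
structure. If $e\leq m-d-1$, this applies with $2q=m-e$ to a bundle representing
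$\nn(Q_j)$. The graph of the Haefliger structure is a manifold $N$ with a
transversely holomorphic foliation. Its Lie algebroid satisfies the hypotheses of
Proposition \ref{prop_open}, with $N_k$ empty for all $k\geq1$. So the conclusion
of Theorem \ref{thm_open} also holds for $e\leq m-d-1$, and therefore in every
rank when $2d\leq m+2$.
\end{rmk}

\end{document}
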